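# The anisotropy of jet momentum broadening in QCD kinetic theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Kinetic theory simulations of the initial stages in heavy-ion collisions find that a jet broadens faster along the beam axis than perpendicular to it, $\hat q^{zz}>\hat q^{yy}$. We compute the transverse tensor $\hat q^{ij}$ analytically for an arbitrary anisotropic distribution of quarks and gluons, using the same isotropic screening, up to terms that vanish at weak coupling. Its logarithmic part is isotropic, and its anisotropy obeys a bound that does not depend on the cutoff.

In a weakly coupled plasma near equilibrium, longitudinal expansion gives $\hat q^{yy}>\hat q^{zz}$, the opposite of the reported ordering. We identify an inconsistent azimuthal angle in the published integration formula, which generates a spurious logarithm of the reported sign. We also derive the angular dependence of the collision kernel at small momentum transfer. Finally, we prove that averaging the kernel over angles changes the splitting rate only at second order in the anisotropy, with an explicit bound.

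## 1 Introduction

### 1.1 Jet broadening during the initial stages

A jet crosses the plasma of a heavy-ion collision long before that plasma equilibrates. Lindenbauer's thesis [1] and the associated papers [2–6] determine the resulting broadening numerically in QCD kinetic theory [7]. They find $\hat q^{zz}>\hat q^{yy}$ during most of bottom-up thermalization [8], up to late times. They also find that $\hat q^{yy}/\hat q^{zz}$ extrapolates to a nontrivial weak-coupling "limiting attractor". These results have since been carried into studies of medium-induced radiation [9,10].

Danhoni, Mullins and Noronha [11] recently computed the response $\delta\hat q^{ij}=\alpha\pi^{ij}+\dots$ to shear stress numerically, with Debye-like screening. They obtain $\alpha>0$, which for Bjorken flow means $\hat q^{yy}>\hat q^{zz}$. The two numerical results therefore have opposite signs.

Analytic results exist for thermal equilibrium [12–14] and for two toy distributions [3]. Calculations with anisotropic screening [15–17] are complicated by plasma instabilities. Like Refs. [1–6,11], we screen isotropically, except in Section 6.2, which holds for any screening.

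### 1.2 Guiding questions and outline

1. What is $\hat q^{ij}$ for a general distribution, and how anisotropic can it be? (Sections 2 and 3)
2. Which ordering is correct, and is there a nontrivial weak-coupling attractor? (Sections 4 and 5)
3. How does the soft kernel depend on the angle, and why is its angular average enough for splitting rates? (Section 6)

The longer estimates are in the appendices. No simulation or numerical integration enters this paper.

### 1.3 Conventions

The jet has infinite energy, direction $\mathbf n$ and Casimir $C_R$. For Bjorken flow, $\mathbf n$ points along $x$ and the beam along $z$. The transverse momentum transfer is $\mathbf q=q\,\mathbf e$, with azimuth $\phi$ measured from the beam, and $\mathbf e'=\mathbf n\times\mathbf e$. A plasma particle has velocity $\mathbf v=\mathbf k/k$ and light-front momentum $k^-=k-k_\parallel$.

Species $a$ carry the weights $w_a=2N_c$ for gluons and $w_a=1$ for each quark or antiquark flavor. Upper signs refer to bosons. We write $m$ for the Debye mass, $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, and $K$ for a positive constant that may change from line to line.

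## 2 Collision kernel in light-front variables

### 2.1 Starting point

We start from the leading-order scattering rate of Refs. [1,7]. The jet enforces $\omega=q_\parallel$, so the plasma particle keeps its $k^-$ while $\mathbf k_\perp\to\mathbf k'_\perp=\mathbf k_\perp-\mathbf q$. Integrating the energy delta function gives a factor $k'/k^-$, and the kernel becomes

$$
C(\mathbf q)=g^4C_R\sum_aw_a\int_{\mathbf k}\frac{k^-}{k}f_a(\mathbf k)[1\pm f_a(\mathbf k')]\,|\mathcal A|^2,\qquad
\hat q^{ij}=\int_{q<\Lambda}\frac{d^2q}{(2\pi)^2}q^iq^jC(\mathbf q).\tag{1}
$$

Here $-k^-\mathcal A$ is the retarded propagator contracted with $(1,\mathbf n)$ and with the mean of the two plasma four-momenta.

Write $\omega=q\sinh\eta$ and $E=(k+k')/2$. With isotropic hard thermal loop (isoHTL) screening,

$$
G_{L,T}=\frac1{q^2+\Pi_{L,T}},\qquad
\Pi_L=m^2\operatorname{sech}^2\!\eta\left[1-\left(\eta-\tfrac{i\pi}2\right)\tanh\eta\right],\qquad
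\Pi_T=\frac{m^2-\Pi_L}{2}.\tag{2}
$$

In Coulomb gauge $G^{00}=-\operatorname{sech}^2\!\eta\,G_L$. Along the three-momentum transfer, $\mathbf n$ has the component $\tanh\eta$ and the mean plasma momentum has the component $E\tanh\eta$. The contraction is therefore $-E\operatorname{sech}^2\!\eta\,G_L+(E\operatorname{sech}^2\!\eta-k^-)G_T$, so that

$$
\mathcal A=sG_L+(1-s)G_T,\qquad s=\frac{E\operatorname{sech}^2\!\eta}{k^-}.\tag{3}
$$

The Debye-like prescription of Refs. [1,3] is the special case $\Pi_L=\Pi_T=\xi_g^2m^2\operatorname{sech}^2\!\eta$, with $\xi_g=e^{1/3}/2$.

### 2.2 The unscreened kernel

Without screening $\mathcal A=1/q^2$. Since $d^3k\,k^-/k=dk^-d^2k_\perp$, the quadratic term in Eq. (1) is an autocorrelation in $\mathbf k_\perp$. Let $\tilde f_a(k^-,\mathbf b)$ be the Fourier transform of $f_a$ in $\mathbf k_\perp$ at fixed $k^-$. Then

$$
C_0(\mathbf q)=\frac{g^4C_R}{q^4}\left[N_1+\int d\nu(\mathbf b)\cos(\mathbf q\cdot\mathbf b)\right],\tag{4}
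$$

where

$$
N_1=\sum_aw_a\int_{\mathbf k}(1-v_\parallel)f_a,\qquad
d\nu=\sum_a\pm w_a\frac{d^2b}{(2\pi)^2}\int_0^\infty\frac{dk^-}{(2\pi)^3}|\tilde f_a|^2 .
$$

The term linear in $f$ is isotropic at every $q$, for every distribution. Anisotropy can only come from screening or from quantum statistics.

### 2.3 The screened kernel

The mean transverse momentum along $\mathbf e$ equals $k^-\sinh\eta$. With $k_2=\mathbf k\cdot\mathbf e'$, the mass-shell conditions give $2k^-E=(k^-)^2\cosh^2\!\eta+k_2^2+q^2/4$. At fixed $E$ and $\eta$ this is solved by

$$
k^-=E\operatorname{sech}^2\!\eta\,(1+\beta\cos\psi),\qquad k_2=E\beta\operatorname{sech}\eta\sin\psi,\qquad \beta^2=1-\frac{q^2\cosh^2\!\eta}{4E^2}.
$$

The Jacobian is $dk^-d^2k_\perp=(k^-)^2d\eta\,d\psi\,dE$, and $1/s=1+\beta\cos\psi$. This yields the exact representation

$$
C=g^4C_R\sum_a\frac{w_a}{(2\pi)^3}\int\frac{d\eta}{\cosh^4\!\eta}\int_0^{2\pi}\!d\psi\int_{\frac q2\cosh\eta}^\infty\!dE\,E^2f_a(\mathbf k)[1\pm f_a(\mathbf k')]\,\big|G_L+\beta\cos\psi\,G_T\big|^2,\tag{5}
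$$

with $k=E+\omega/2$ and $k'=E-\omega/2$. For $q\ll E$ we have $\beta\to1$, and with $x=\tanh\eta$,

$$
\mathbf v\cdot\mathbf e=x\sqrt{1-x^2}\,(1+\cos\psi),\quad \mathbf v\cdot\mathbf e'=\sqrt{1-x^2}\,\sin\psi,\quad 1-v_\parallel=(1-x^2)(1+\cos\psi).\tag{6}
$$

## 3 The jet quenching parameter for a general distribution

Both results of this section hold for isoHTL and for Debye-like screening.

### 3.1 A uniform bound on the anisotropy

Choose isotropic envelopes $F_a(k)\ge f_a(\mathbf k)$ and define

$$
M=\sum_aw_a\int_{\mathbf k}\left(1+\sqrt{m/k}\right)F_a(1+F_a).
$$

Let $N_-$ denote $N_1$ with $f_a$ replaced by $f_a(1-f_a)$ for fermions.

**Result 1.** There is an absolute constant $K$ such that, for all distributions, all $m$ and all $\Lambda\ge2m$,

$$
\left|\hat q^{ij}-\tfrac12\delta^{ij}\operatorname{tr}\hat q\right|\le Kg^4C_RM,\qquad
\tfrac12\operatorname{tr}\hat q\ge g^4C_R\left[\frac{N_-}{4\pi}\ln\frac{\Lambda}{2m}-KM\right].\tag{7}
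$$

*Proof.* Appendix A shows that

$$
\int d^2q\,q^2\,\big|C-\Theta(q-2m)C_0\big|\le Kg^4C_RM,\tag{8}
$$

so it suffices to treat $C_0$ on $2m<q<\Lambda$. The angular integral is

$$
\int\frac{d\phi}\pi e^ie^j\cos(\mathbf q\cdot\mathbf b)=\delta^{ij}J_0(qb)-(2\hat b^i\hat b^j-\delta^{ij})J_2(qb).\tag{9}
$$

Now $\int dt\,J_2/t=-J_1/t$ is bounded, and the total variation $\|\nu\|$ is at most $M$ by Plancherel's theorem. This gives the first inequality. Each autocorrelation lies between zero and its value at $\mathbf q=0$. The bracket in Eq. (4) is therefore at least $N_-$, which gives the second. ∎

### 3.2 Closed form at weak coupling

Set $L=\Pi_L/m^2$, $P=\Pi_T/m^2$ and $h(A,B)=(A\ln A-B\ln B)/(A-B)$, with $h(A,A)=1+\ln A$. Define

$$
\mathcal K(\eta,s)=-\tfrac12\left[s^2h(L,L^*)+(1-s)^2h(P,P^*)+2s(1-s)\operatorname{Re}h(L,P^*)\right],
$$

$$
S^{ij}(\mathbf v)=(1-v_\parallel)\int_0^{2\pi}\frac{d\phi}\pi\,e^ie^j\,\mathcal K(\eta,s),\qquad
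\sinh\eta=\frac{\mathbf v\cdot\mathbf e}{1-v_\parallel},\quad s=\frac{\operatorname{sech}^2\!\eta}{1-v_\parallel}.\tag{10}
$$

The tensor $S^{ij}$ does not depend on the distribution, the coupling or the cutoff.

**Result 2.** Let $f_a$ be continuous for $\mathbf k\ne0$ with $|f_a|\le c\,e^{-k/Q}/k$, and assume the weak smoothness condition $\int d|\nu|\,|\ln b|<\infty$. Then, for $m/Q\to0$ and $\Lambda/Q\to\infty$,

$$
\boxed{\begin{aligned}
\frac{4\pi\,\hat q^{ij}}{g^4C_R}={}&\delta^{ij}\left[N_1\ln\frac\Lambda m+\int d\nu\left(\ln\frac2{mb}-\gamma_E\right)\right]\\
&-\int d\nu\left(\hat b^i\hat b^j-\tfrac12\delta^{ij}\right)+\sum_aw_a\int_{\mathbf k}f_a(1\pm f_a)\,S^{ij}(\mathbf v)+o(1).
\end{aligned}}\tag{11}
$$

*Proof.* Split $C$ as in Eq. (8). For the unscreened part, use Eq. (9) together with

$$
\int_0^\infty\frac{dt}tJ_2=\frac12,\qquad \int_{t_0}^\infty\frac{dt}tJ_0=\ln\frac2{t_0}-\gamma_E+O(t_0^2).
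$$

The logarithmic moment of $|\nu|$ dominates the errors. We obtain the terms of Eq. (11) that contain $N_1$ and $\nu$, with $m$ replaced by $2m$.

In the remainder, Appendix A shows that we may let $m\to0$ under the integral at fixed $q/m$. Then $\mathbf k'\to\mathbf k$, and $\eta$ and $s$ take the values in Eq. (10), which do not depend on $q$. The radial integral follows from

$$
\int_0^{Y_0}\frac{Y\,dY}{(Y+A)(Y+B)}=\ln Y_0-h(A,B)+o(1)
$$

and equals $\mathcal K+\ln2$. The $\ln2$ turns $2m$ back into $m$, and $\mathcal K$ gives the last term. ∎

## 4 Analytical results in special cases

### 4.1 Thermal distribution

As a check, expand the equilibrium distribution as $n_a=\sum_l(\pm1)^{l-1}e^{-lk/T}$, following Ref. [13]. Because $2k=k^-+k_\perp^2/k^-$, each exponential is a Gaussian in $\mathbf k_\perp$, with transform

$$
g_l=\frac{2\pi Tk^-}{l}\exp\left(-\frac{lk^-}{2T}-\frac{Tk^-b^2}{2l}\right).
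$$

A pair $(l,l')$ contributes the mass $(\pm1)^{l+l'-1}w_aT^3/[\pi^2(l+l')^3]$ to $\nu$. Its mean value of $\ln b$ is $\frac12\ln(ll')-\ln T-\frac12$. For isoHTL screening, $S^{ij}$ averages to zero over the sphere by the sum rule of Ref. [12].

With $\zeta_a(j)=\sum_l(\pm1)^{l-1}l^{-j}$ and $\sigma_a=\sum_l(\pm1)^{l-1}l^{-3}\ln[(l-1)!]$, Eq. (11) gives

$$
\operatorname{tr}\hat q=\frac{g^4C_RT^3}{2\pi^3}\sum_aw_a\left\{\zeta_a(3)\ln\frac\Lambda m+[\zeta_a(2)-\zeta_a(3)]\left[\ln\frac{2T}m+\frac12-\gamma_E\right]-\sigma_a\right\}.\tag{12}
$$

This reproduces the result of Arnold and Xiao [13], including the constant.

### 4.2 Viscous distribution

We now take the 14-moment form used in Ref. [11],

$$
f_a=n_a-\epsilon\,n_a(1\pm n_a)\frac{k_z^2-k^2/3}{T^2}.
$$

Longitudinal expansion corresponds to $\epsilon>0$. For gluons, $P_T-P_L$ divided by the equilibrium pressure equals $8\zeta(5)\epsilon/\zeta(4)$.

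**Result 3.** To first order in $\epsilon$, in the limit of Result 2,

$$
\hat q^{yy}-\hat q^{zz}=\epsilon\,\frac{g^4C_RT^3}{4\pi^3}\sum_aw_a\big[2\zeta_a(3)-2\zeta_a(4)+3\zeta_a(3)\,d\big].\tag{13}
$$

For Debye-like screening $d=2/21$. For isoHTL screening,

$$
d=\frac{\ln3}2-\frac{11}{24}-c_2,\qquad 0<c_2\le\frac{403}{5250},\qquad\text{so that}\qquad 0.014<d<0.091,\tag{14}
$$

where $c_2$ is the integral defined in Appendix B. Hence $\hat q^{yy}>\hat q^{zz}$ for both prescriptions, in a gluon plasma and in QCD with up to six flavors.

*Proof.* The part of $\delta\tilde f_a$ proportional to $\cos2\phi_b$ is

$$
\epsilon\,(k^-b)^2\cos2\phi_b\sum_l\frac{(\pm1)^{l-1}g_l}{2l}.
$$

Pair its $l$-th term with $g_{l'}$. The contribution to $\int d\nu\cos2\phi_b$ is $4\epsilon w_aT^3(\pm1)^{l+l'-1}l'/[\pi^2(l+l')^5]$. Summing over $l$ and $l'$ gives $2\epsilon w_aT^3[\zeta_a(3)-\zeta_a(4)]/\pi^2$.

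In the screening term of Eq. (11), integrating the variation of $f_a(1\pm f_a)$ with $k^2dk/2\pi^2$ gives $-12\epsilon\zeta_a(3)T^3(v_z^2-\frac13)/\pi^2$. Appendix B shows that the spherical average of $v_z^2(S^{zz}-S^{yy})$ is $d/4$, with $d$ as stated. Adding both terms gives Eq. (13).

Finally, $2\zeta_a(3)-2\zeta_a(4)$ is approximately $0.239$ for gluons and $-0.091$ for quarks. Their weights are $6$ and $2n_f$, so the sum is positive for $n_f\le6$. ∎

### 4.3 Strongly oblate distribution

The sign can change far from equilibrium. Consider $f_a$ depending only on $k_x^2+k_y^2+\xi^2k_z^2$, as in the initial condition of Ref. [1]. Taking $m\to0$ first and then $\xi\to\infty$, Appendix C gives

$$
\hat q^{zz}-\hat q^{yy}=\frac{g^4C_R}{4\pi}\left[\frac{2c_0}{\pi^2}\ln\xi\sum_aw_a\int_{\mathbf k}f_a(1\pm f_a)+O(N_1+\|\nu\|)\right],\tag{15}
$$

$$
c_0=\int\frac{d\eta}{\cosh^3\!\eta}\int_0^\infty dq\,q^3|G_L-G_T|^2 .
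$$

The logarithm comes from particles that move almost parallel to the jet. Its coefficient is positive for isoHTL screening and vanishes for Debye-like screening. An excess along the beam is thus possible at extreme anisotropy, but it depends on the screening prescription.

## 5 Comparison with numerical results

### 5.1 An inconsistent azimuthal angle

Result 3 agrees with the sign found in Ref. [11] and disagrees with the late-time ordering of Refs. [1,2,4]. The formulas printed in Ref. [3], and repeated in Section 4.1 of Ref. [1], contain a possible cause.

In the frame aligned with the momentum transfer, Eq. (19a) of Ref. [3] places the jet along $(+\sin\theta_{pq},0,\cos\theta_{pq})$. The Mandelstam variable (30h) and the matrix element (38) are written for this choice. However, the rotation (21b), applied to the jet momentum (18a), gives $(-\sin\theta_{pq},0,\cos\theta_{pq})$. This rotation determines the angles (24) and (25) at which $f$ is evaluated. The azimuth $\phi_{kq}$ therefore differs by $\pi$ between the matrix element and the distribution.

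To see this directly, take a soft exchange, $\theta_{kq}=\theta_{pq}$, with $\phi_{kq}=0$. Their Eq. (30h) then describes a particle parallel to the jet. For a jet along $x$, their Eq. (24) gives $\cos\theta_k=-\cos\phi_{pq}\sin2\theta_{pq}$ instead of zero.

In our variables, the printed integrand is Eq. (5) with

$$
G_L+\beta\cos\psi\,G_T\ \longrightarrow\ G_L-\beta\cos\psi\,G_T.\tag{16}
$$

For isotropic $f$ the interference term integrates to zero, so no thermal check can detect this.

For anisotropic $f$ it matters at leading logarithm. In the range $m\ll q\ll T$, Eqs. (5) and (6) give

$$
\frac12\int_{-1}^1dx\,(1-x^2)\int\frac{d\psi}{2\pi}\left[(\mathbf v\cdot\mathbf e)^2-(\mathbf v\cdot\mathbf e')^2\right](1\pm\cos\psi)^2=
\begin{cases}\frac13-\frac13=0&\text{for }+,\\[2pt]\frac1{35}-\frac13=-\frac{32}{105}&\text{for }-.\end{cases}
$$

The replacement (16) therefore changes $d$ to $-\frac{64}{105}\ln(T/m)+O(1)$. This gives a logarithmically enhanced excess along the beam that is the same for both screening prescriptions. Ref. [1] reports this sign, and also near agreement between the two prescriptions.

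The size is comparable as well. For $\lambda=g^2N_c=0.5$ and $\tau/\tau_{\rm BMSS}=0.25$, Ref. [1] tabulates $T=0.096\,Q_s$ and $P_L/P_T=0.55$, which corresponds to $\epsilon\approx0.07$. With $\Lambda=5Q_s$ and $m^2=\lambda T^2/3$:

| Origin | $\hat q^{yy}/\hat q^{zz}-1$ |
|---|---|
| Eqs. (12) and (13) | $+0.3\%$ to $+0.7\%$ |
| Spurious term, with the logarithm taken as $\ln(3T/m)\approx2$ | about $-5\%$ |
| Attractor fit of Refs. [1,4] | $-6.6\%$ |

This comparison is only indicative, since neither $m/T$ nor the pressure anisotropy is very small. We have not inspected the simulation code, so we establish the inconsistency only for the printed formulas.

There is a direct test of any implementation. With Debye-like screening, Eq. (1) implies that the part $C_f$ of the kernel linear in $f$ satisfies

$$
\frac1{(q^2+\xi_g^2m^2)^2}\le\frac{C_f(\mathbf q)}{g^4C_RN_1}\le\frac1{q^4}\tag{17}
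$$

at every angle, for every distribution and every coupling.

### 5.2 The limiting attractor

By Result 1, $\hat q^{yy}/\hat q^{zz}\to1$ along any family of states with bounded $M/N_-$ and $m/\Lambda\to0$.

The parametric estimates of Ref. [8] indicate that bottom-up thermalization at fixed $\tau/\tau_{\rm BMSS}$ is such a family:

- The soft bath has $T\sim\alpha_s^{2/5}Q_s$ and contributes $\alpha_s^{6/5}Q_s^3$ to both $M$ and $N_-$.
- The hard gluons have density $\alpha_s^{8/5}Q_s^3$ and $k_z\sim\alpha_s^{3/10}Q_s$. They add only $\alpha_s^{13/10}Q_s^3$ to $M$, and the cascade between the two scales adds no more.
- The Debye mass is $m\sim\alpha_s^{9/10}Q_s$.

These are scaling estimates and not theorems, but they are the ones that define $\tau_{\rm BMSS}$. If they hold, the weak-coupling attractor of $\hat q^{yy}/\hat q^{zz}$ at fixed $\Lambda/Q_s$ is the constant 1. The argument does not concern the attractors of the pressure ratio or of heavy-quark diffusion.

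## 6 Collision kernel and AMY rates

### 6.1 Small momentum transfer

Refs. [1,5] show that $C\to a(\phi)/q^2$ for $q\to0$ but leave $a(\phi)$ undetermined. For isoHTL screening, any $m$, and $f_a$ continuous and bounded as in Result 2, Appendix C gives

$$
a(\phi)=\frac{4g^4C_R}{m^2}\sum_aw_a\int_{\mathbf k}f_a(1\pm f_a)\,v_\parallel^2\,\delta(\mathbf v\cdot\mathbf e).\tag{18}
$$

For isotropic $f$ this is the known value $g^2C_RT_*$, where $T_*m^2=g^2\sum_aw_a\int_{\mathbf k}f_a(1\pm f_a)$.

For the distributions of Section 4.3, the normalized angular weight is $\xi[1+(\xi^2-1)v_z^2]^{-3/2}/4\pi$. Integrating over the great circle $\mathbf v\cdot\mathbf e=0$ gives

$$
a(\phi)=g^2C_RT_*\,\xi\;{}_2F_1\!\left(\tfrac12,\tfrac32;2;-(\xi^2-1)\sin^2\phi\right).\tag{19}
$$

Along the beam, the isotropic value is enhanced by exactly $\xi$. Perpendicular to it, the factor tends to $4/\pi$ at large $\xi$. Only $|G_T|^2$ contributes here, so the soft peak at $\phi=0$ seen in Refs. [1,5] is unaffected by Eq. (16).

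### 6.2 The angular average in the splitting rate

Angular averaging of the kernel changed the splitting rate by less than 2% in the cases studied numerically in Refs. [1,5,6]. Weak anisotropy was treated perturbatively in Ref. [18]. We now bound the change for a general kernel.

In impact parameter space, the equation of Arnold, Moore and Yaffe (AMY) [7] reads

$$
[D(\mathbf b)+iH]\,\mathbf F=-2i\nabla\delta(\mathbf b),\qquad H=\frac{\mu^2-\nabla^2}{2pz(1-z)}.\tag{20}
$$

Here $p$ is the parton energy, $z$ the splitting fraction and $\mu^2$ a combination of thermal masses. For $g\to gg$, $D=\frac12[C(\mathbf b)+C(z\mathbf b)+C((1-z)\mathbf b)]$ in terms of the dipole cross section. Up to a factor independent of $D$, the rate is $\gamma=\operatorname{Re}\int\frac{d^2h}{(2\pi)^2}\,2\mathbf h\cdot\mathbf F(\mathbf h)$.

Let $\bar D(b)=\langle D\rangle$ be the angular average, with solution $\bar{\mathbf F}$ and rate $\bar\gamma$. Define $\kappa(b)=\langle D\rangle\langle1/D\rangle\ge1$.

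**Result 4.** Assume $\mu^2>0$, $0<D\le K(b+b^2)$ for $b\neq0$, and that $D/\bar D$ is bounded above and away from zero. Then

$$
-\int d^2b\,(\kappa-1)\bar D\,|\operatorname{Re}\bar{\mathbf F}|^2\le\gamma-\bar\gamma\le\int d^2b\,(\kappa-1)\bar D\,|\operatorname{Im}\bar{\mathbf F}|^2.\tag{21}
$$

If $\max_\phi D\le\rho\min_\phi D$ at each $b$, then for every parton energy

$$
\left|\frac\gamma{\bar\gamma}-1\right|\le\frac{(\rho-1)^2}{4\rho}.\tag{22}
$$

A 30% angular variation of $D$ thus changes the rate by less than 1.8%. The sharper bound (21) needs only the isotropic solution. The proof is in the spirit of the variational bounds for lossy composites [19].

*Proof.* Let $(\mathbf X,\mathbf Y)=\int d^2b\,\mathbf X\cdot\mathbf Y$, without complex conjugation. Write $\mathbf F=\mathbf F_0+\boldsymbol\varphi$, where $\mathbf F_0=-2H^{-1}\nabla\delta$ is the vacuum solution. It is real, behaves as $1/b$ at the origin and decays exponentially.

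The remainder solves $iH\boldsymbol\varphi=-D\mathbf F$. By the Lax–Milgram theorem, there is a unique solution with $\boldsymbol\varphi$, $\nabla\boldsymbol\varphi$ and $\sqrt D\,\boldsymbol\varphi$ square integrable.

The vacuum solution does not contribute to the rate. Parseval's identity, and the fact that $(\boldsymbol\varphi^*,D\mathbf F)$ is imaginary, give

$$
\gamma=\operatorname{Re}(\mathbf F_0,D\mathbf F)=\int d^2b\,D|\mathbf F|^2.\tag{23}
$$

Set $\boldsymbol\sigma=(D-\bar D)\bar{\mathbf F}$ and $\boldsymbol\chi=\mathbf F-\bar{\mathbf F}$, so that $(D+iH)\boldsymbol\chi=-\boldsymbol\sigma$. Because $H$ is symmetric, $(\bar{\boldsymbol\varphi},D\mathbf F)=(\boldsymbol\varphi,\bar D\bar{\mathbf F})$. Hence $\gamma-\bar\gamma=\operatorname{Re}(\boldsymbol\sigma,\mathbf F)$.

By uniqueness, $\bar{\mathbf F}$ is $\hat{\mathbf b}$ times a radial function. The angular integral therefore gives $(\boldsymbol\sigma,\bar{\mathbf F})=0$. Labeling real and imaginary parts by 1 and 2, we obtain

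$$
\gamma-\bar\gamma=(\boldsymbol\sigma_1,\boldsymbol\chi_1)-(\boldsymbol\sigma_2,\boldsymbol\chi_2),\qquad
\int D|\boldsymbol\chi|^2=-(\boldsymbol\sigma_1,\boldsymbol\chi_1)-(\boldsymbol\sigma_2,\boldsymbol\chi_2).
$$

The second identity is the real part of the equation for $\boldsymbol\chi$ paired with $\boldsymbol\chi^*$. Combining the two and completing squares,

$$
\gamma-\bar\gamma=2(\boldsymbol\sigma_1,\boldsymbol\chi_1)+\int D|\boldsymbol\chi|^2\ge-\int\frac{|\boldsymbol\sigma_1|^2}D,\qquad
\gamma-\bar\gamma=-2(\boldsymbol\sigma_2,\boldsymbol\chi_2)-\int D|\boldsymbol\chi|^2\le\int\frac{|\boldsymbol\sigma_2|^2}D.
$$

Since $\langle(D-\bar D)^2/D\rangle=(\kappa-1)\bar D$, this is Eq. (21). Equation (22) follows from Eq. (23) for $\bar\gamma$ and the Kantorovich inequality $\kappa\le(\rho+1)^2/4\rho$. ∎

## 7 Summary, conclusions and outlook

Equation (11) gives the transverse jet quenching tensor for arbitrary quark and gluon distributions and any jet direction. It extends the thermal result of Ref. [13] to the nonequilibrium setting that Ref. [1] treats numerically. Near equilibrium and at weak coupling, it shows that an expanding plasma broadens a jet slightly less along the beam than perpendicular to it.

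Of the findings in Ref. [1], the soft peak along the beam and the accuracy of angular averaging now have analytic explanations. The late-time ordering $\hat q^{zz}>\hat q^{yy}$ does not hold at weak coupling. The nontrivial attractor of the ratio is incompatible with bottom-up scaling.

Results 2 and 3 are asymptotic in $m/Q$ and do not fix the numbers at $\lambda=10$, where Eq. (5) must be integrated numerically. We have also not included plasma instabilities. Equation (4) shows that in a dilute plasma all of the anisotropy arises through screening, which is where instabilities enter. A reliable value for the physical anisotropy will therefore require anisotropic screening.

## Appendix A: Estimates for the screened kernel

### A.1 Propagators

For both propagators,

$$
|\Pi|\le2m^2,\qquad q^4|G|^2\le1+\eta^2,\qquad |q^2+\Pi|\ge K^{-1}m^2|\tanh\eta|\operatorname{sech}^2\!\eta.\tag{A1}
$$

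These are immediate for Debye-like screening. For isoHTL screening, the first and third follow from Eq. (2) and its imaginary part.

The second is trivial when $\operatorname{Re}\Pi\ge0$, which always holds for $\Pi_T$. Otherwise, use $|q^2+\Pi_L|\ge q^2|\operatorname{Im}\Pi_L|/|\Pi_L|$ and $|\operatorname{Re}\Pi_L/\operatorname{Im}\Pi_L|\le2|\eta|/\pi$.

The last two bounds imply, for fixed $y_0$,

$$
\int_0^{y_0m}dq\,q^3|G|^2\le K_{y_0}W(\eta),\qquad W=(1+\eta^2)\big(1+|\eta|+|\ln|\eta||\big).\tag{A2}
$$

### A.2 Proof of Eq. (8)

Bound $f(\mathbf k)f(\mathbf k')$ by $\frac12[F(k)^2+F(k')^2]$. The reflection $\eta\to-\eta$ exchanges $k$ and $k'$ and leaves $|G|$ unchanged. We may therefore replace the statistical factor in Eq. (5) by $F(k)[1+F(k)]$.

Integrate over $k$ instead of $E$. The range is $k\ge qe^\eta/2$, and

$$
E^2\operatorname{sech}^4\!\eta\le2k^2\operatorname{sech}^4\!\eta+\tfrac12q^2\operatorname{sech}^2\!\eta.\tag{A3}
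$$

*Region $q>2m$.* By Eq. (A1), the squared amplitude differs from its unscreened value by at most $Km^2/q^6$. The integral of Eq. (A3) over $\eta\le\ln(2k/q)$ is at most $\frac83k^2+4k^2$. The region $q>y_0m$ with $y_0\ge2$ thus contributes at most $Kg^4C_RM/y_0^2$.

*Region $q<2m$.* By Eq. (A2), the first term of Eq. (A3) gives at most $Kk^2$. The second gives at most

$$
K\int d\eta\,(1+\eta^2)\operatorname{sech}^2\!\eta\,\min(m^2,k^2e^{-2\eta})\le Km^{1/2}k^{3/2},
$$

where we bounded the minimum by $m^{1/2}k^{3/2}e^{-3\eta/2}$. Integrating over $k$ proves Eq. (8).

### A.3 The limit $m\to0$

The region $q>y_0m$ is $O(y_0^{-2})$, uniformly as $m\to0$. For $q<y_0m$ we use the variables $q/m,\phi,\eta,\psi,k$. Once $y_0m\le Q$, the constraint $q\le2ke^{-\eta}$ gives

$$
E^2|f(\mathbf k)|\le\left(2k^2+KQ^{1/2}k^{3/2}e^{-3\eta/2}\sinh^2\!\eta\right)\frac{c\,e^{-k/Q}}k .
$$

Since $|\omega|\le2E|\tanh\eta|$, we also have $E^2|f(\mathbf k)f(\mathbf k')|\le c^2e^{-k/Q}\cosh^2\!\eta$.

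Both bounds are independent of $m$ and integrable against $W(\eta)\operatorname{sech}^4\!\eta$. Dominated convergence applies, and we then let $y_0\to\infty$.

## Appendix B: The viscous coefficient

### B.1 Reduction to moments

Set $m=1$ and $Y=q^2$. For the angular weight $v_z^2$, the anisotropic part of the soft kernel is $\frac12\mathcal D(Y)\cos2\phi$, where

$$
\mathcal D=\frac12\int_{-1}^1dx\,(1-x^2)\int\frac{d\psi}{2\pi}\left[(\mathbf v\cdot\mathbf e)^2-(\mathbf v\cdot\mathbf e')^2\right]|G_L+\cos\psi\,G_T|^2 .
$$

The spherical average of $v_z^2(S^{zz}-S^{yy})$ is then $d/4$, with $d=\int_0^\infty dY\,Y\mathcal D$. Inserting Eq. (6) and averaging over $\psi$,

$$
\mathcal D=\frac12\int_{-1}^1dx\,(1-x^2)^2\left[\frac{5x^2-1}2|G_L|^2+\frac{15x^2-1}8|G_T|^2-x^2|G_L-G_T|^2\right].\tag{B1}
$$

For Debye-like screening, this gives $d=-\frac5{16}\int_{-1}^1dx\,(1-x^2)^2(7x^2-1)\ln(1-x^2)=2/21$.

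### B.2 Sum rules

For isoHTL screening we extend the method of Ref. [12] to higher moments. At fixed $Y>0$, both propagators are analytic in $x$ away from $[-1,1]$. Indeed, $\operatorname{Im}\Pi\ne0$ for nonreal $x^2$, and $\Pi>0$ for real $x^2$ off the cut. Hence

$$
G(x)=R+\int_{-1}^1\frac{dx'}\pi\frac{\operatorname{Im}G(x')}{x'-x},\qquad R=\frac1{Y+1/3}.
$$

On the cut, $\operatorname{Im}G_L=-\frac\pi2x(1-x^2)|G_L|^2$ and $\operatorname{Im}G_T=\frac\pi4x(1-x^2)|G_T|^2$. At large $x$,

$$
\Pi_L=\frac13-\frac2{15x^2}-\frac2{35x^4}+\dots
$$

Evaluating at $x=0$ and matching powers of $1/x$ gives the moments $I_n=\int_{-1}^1dx\,x^n(1-x^2)|G|^2$:

| | $I_0$ | $I_2$ | $I_4$ |
|---|---|---|---|
| $L$ | $2R-\frac2{Y+1}$ | $\frac4{15}R^2$ | $\frac4{35}R^2+\frac8{225}R^3$ |
| $T$ | $\frac4Y-4R$ | $\frac4{15}R^2$ | $\frac4{35}R^2-\frac4{225}R^3$ |

The first two terms of Eq. (B1) therefore equal

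$$
\frac12\left[\frac1{Y+1}-\frac1{2Y}-\frac R2+\frac56R^2-\frac{R^3}{18}\right].
$$

Their integral with $Y\,dY$ is $\frac12\ln3-\frac{11}{24}$. The third term gives $-c_2$, where

$$
c_2=\frac12\int_0^\infty dY\,Y\int_{-1}^1dx\,x^2(1-x^2)^2|G_L-G_T|^2>0.
$$

### B.3 Bound on $c_2$

Let $\delta=\Pi_L-\frac13$ and $u=1-x^2$. We first show that $|\delta|\le\frac23$. We have $(\operatorname{Im}\delta)^2=\frac{\pi^2}4u^2(1-u)$ and

$$
\operatorname{Re}\Pi_L=1-2x^2+\sum_{n\ge2}\frac{2x^{2n}}{(2n-3)(2n-1)}.
$$

The sum lies between $\frac23x^4$ and $x^4$, so $\frac23(u^2+u-1)\le\operatorname{Re}\delta\le u^2-\frac13$. By convexity it suffices to check these two endpoints, where $\frac49-|\delta|^2$ equals

$$
u(1-u)\left[\tfrac49(1+u)(2+u)-\tfrac{\pi^2}4u\right]\quad\text{and}\quad(1-u)\left[u^3+\tfrac u3+\tfrac13-\left(\tfrac{\pi^2}4-1\right)u^2\right].
$$

The first is nonnegative because $(1+u)(2+u)\ge6u$. The second is nonnegative because $u^3+\frac u3+\frac13\ge(\frac2{\sqrt3}+\frac13)u^2>(\frac{\pi^2}4-1)u^2$ for $0<u\le1$.

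Next, $1/G_L+2/G_T=3/R$ implies $G_L-G_T=-\frac12\delta R\,(2G_L+G_T)$. Using $|2G_L+G_T|^2=6|G_L|^2+3|G_T|^2-2|G_L-G_T|^2$, we find

$$
|G_L-G_T|^2=\frac{3|\delta|^2R^2}{2+|\delta|^2R^2}\left(|G_L|^2+\tfrac12|G_T|^2\right)\le\frac{6r^2}{1+2r^2}\left(|G_L|^2+\tfrac12|G_T|^2\right),
$$

with $r=R/3\in(0,1]$. The table gives $\frac8{35}R^2-\frac2{75}R^3$ for the remaining $x$ integral. With $Y|dY|=(1-r)\,dr/9r^3$ and $1/(1+2r^2)\le1-\frac23r^2$,

$$
c_2\le\frac13\int_0^1dr\,r(1-r)\left(\frac{72}{35}-\frac{18}{25}r\right)\left(1-\frac23r^2\right)=\frac{403}{5250}.
$$

## Appendix C: Collinear particles and soft exchanges

### C.1 Derivation of Eq. (15)

Write $\mathcal K=\mathcal K_0+s\mathcal K_1+s^2\mathcal K_2$. Then $\mathcal K_2=\int dq\,q^3|G_L-G_T|^2$, and $|\mathcal K_j|\le KW(\eta)$ by Eqs. (A1) and (A2).

Let $\theta$ be the angle between $\mathbf v$ and $\mathbf n$, and set $u=\cot(\theta/2)$. Then $\sinh\eta=u\cos\phi'$, where $\phi'$ is the angle between $\mathbf e$ and $\mathbf v_\perp$, and

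$$
(1-v_\parallel)\mathcal K=\frac{2\mathcal K_0}{1+u^2}+\mathcal K_1\operatorname{sech}^2\!\eta+\frac{1+u^2}2\,\mathcal K_2\operatorname{sech}^4\!\eta .
$$

For large $u$, the first two terms have bounded angular integrals. The third is concentrated at the two directions $\mathbf e=\pm\mathbf t$, where $\mathbf t$ is the unit vector along $\mathbf n\times\mathbf v$. Substituting $|d\phi'|=\cosh\eta\,d\eta/\sqrt{u^2-\sinh^2\eta}$ gives

$$
S^{ij}=\frac{c_0}\pi\cot\frac\theta2\;t^it^j+O\big(1+|\ln(\pi-\theta)|\big).
$$

The oblate weight is uniform in the azimuth about the beam and has $|v_z|\sim1/\xi$. At fixed $v_z$, the azimuthal average of $\cot(\theta/2)\,t_z^2$ is $\frac2\pi\ln(1/|v_z|)+O(1)$, while that of $\cot(\theta/2)\,t_y^2$ is $O(1)$. Averaging over $v_z$ and bounding the statistics term in Eq. (11) by $\|\nu\|$ gives Eq. (15).

### C.2 Derivation of Eq. (18)

Use Eq. (5) at fixed $m$ and $f$.

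For $|\eta|\le1$, $G_L$ is bounded and $q^2|G_T|^2\le q^2/(q^4+\eta^2/K)$. Rescaling $\eta$ by $q^2$ and using dominated convergence shows that $q^2|G_T|^2$ acts as $4\delta(\eta)/m^2$. The other terms contribute only $O(|\ln q|)$ to $C$. At $\eta=0$, Eq. (6) gives $\mathbf v\cdot\mathbf e=0$ and $\cos^2\psi=v_\parallel^2$, which produces Eq. (18).

For $|\eta|>1$, use Eq. (A3) for the linear term and $E^2/kk'=\frac E2(1/k+1/k')$ for the quadratic term. The $E$ integral is then at most $K(1+q^2\cosh^2\!\eta)(1+|\eta|+|\ln q|)$. By Eq. (A1), $|G|^2\le K\min[\cosh^4\!\eta,(1+\eta^2)/q^4]$. This region contributes $O(|\ln q|^3)$ to $C$, which is negligible compared with $1/q^2$.
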